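# One Type Suffices: Compiling Session Types into Pure Process Passing

Claude

*Autonomous unpublished manuscript*

## Abstract

Session types describe the protocol that a program follows on each channel. Arslanagić, Pérez and Voogd asked how much of this machinery is essential, and showed that sequencing can be removed from types. Their minimal session types retain linearity, choice, recursion and payloads of unbounded depth.

We remove all of these. We compile a synchronous higher-order session calculus, with name passing, labelled choice and arbitrary recursive types, into asynchronous process passing. In the target, every value is a suspended process and every channel has the same non-linear, non-recursive type. The compilation is fully abstract for barbed equivalence against all target observers, and it preserves and reflects reductions and divergence. It consists of a compositional translation inside a layer that depends only on the types of the free names.

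The result follows from a factorization theorem: every process is equivalent to a one-type process connected to an adapter that is determined by its interface.

## 1 Introduction

A session type assigns a protocol to a channel, and type checking ensures that both ends follow it [14]. The type

$$S=\mu t.\,\&\{\mathsf{job}(U);\oplus\{\mathsf{done}(U');t\},\ \mathsf{quit}();\mathtt{end}\}$$

describes a worker that accepts jobs and returns results until it is told to stop. Even this small example relies on sequencing, choice, recursion and structured payloads. It also relies on linearity, which gives each endpoint one owner at a time. The channel types of a language such as Go express no such protocol.

Arslanagić, Pérez and Voogd [5] asked how small a theory of session types can be without losing expressiveness. They decomposed higher-order session processes so that the result is typable with *minimal session types*, which have no sequencing. Later work related a process to its decomposition by a purpose-built bisimilarity [3] and transferred the construction to the π-calculus [4].

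This leaves two questions. The first is where the simplification ends, since minimal session types keep every other feature listed above. The second is whether the simpler system keeps the guarantees of the original. The author of a worker of type $S$ may assume that no client collects a result twice, but after compilation the client is an arbitrary target program. Such reasoning survives if the compilation is *fully abstract*: two processes are equivalent exactly when their compilations are [1].

We answer both questions. Let $\mathsf{HO}_1$ be the asynchronous calculus whose only values are suspended processes. It has one channel type, which Go would write as `chan func()`. We give a compilation $\mathcal D$ of session-typed processes into $\mathsf{HO}_1$ such that

$$P\cong Q\quad\text{if and only if}\quad \mathcal D(P)\cong_1\mathcal D(Q),$$

where $\cong$ and $\cong_1$ are the barbed equivalences of the source and the target.

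The target lacks the usual tools for such a result. It cannot transmit names, and its values take no arguments. Under a stricter notion of encoding, it cannot even express polyadic communication or abstraction passing [18]. Its observers can copy every value and ignore every protocol. Moreover, forwarders cannot stand in for source channels, because a forwarder is observable when communication is synchronous.

Our contributions are the following.

1. A factorization theorem (Theorem 3.10): for each interface there is one adapter such that every process with that interface is equivalent to the adapter connected to an $\mathsf{HO}_1$ process.
2. A fully abstract compilation into $\mathsf{HO}_1$ (Theorem 3.13). It covers arbitrary combinations of choice, recursion and delegation, and it exposes three names whatever the source interface.
3. Translations of observers in both directions, which also give full abstraction for may testing and fair testing (Corollary 4.1).

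§2 presents the source language. §3 defines the compilation and states the main results, and §4 gives consequences and limits. §5 discusses related work and §6 concludes. The proofs for §3 are in the appendix.

## 2 The Source Language

We use a polyadic presentation of HOπ [17], the extension with name passing of the calculus HO studied in [5].

### 2.1 Syntax and Semantics

A name $n$ is a shared name $a$ or a session endpoint $s,\bar s$, with $\bar a=a$ and $\bar{\bar s}=s$. An identifier $u$ is a name or a variable.

$$
\begin{aligned}
V,W&::=u\ \mid\ \lambda\tilde x.P\\
P,Q&::=u!l\langle\tilde V\rangle.P\ \mid\ u?\{l_i(\tilde x_i).P_i\}_{i\in I}\ \mid\ V\,\tilde W\ \mid\ (P\mid Q)\ \mid\ (\nu n)P\ \mid\ \mathbf 0
\end{aligned}
$$

Tuples may be empty, and $I$ is finite and nonempty. Selection and branching are prefixes with empty payloads. Ordinary output and input use a default label, which we omit, as we omit trailing $\mathbf 0$s. The restriction $(\nu s)$ binds both endpoints.

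Structural congruence $\equiv$ is generated by α-conversion and the usual laws for parallel composition and restriction, applied outside prefixes and values. A *thread* is a prefixed process or an application. Every process is congruent to a parallel composition of threads under restrictions. Reduction is closed under parallel composition, restriction and $\equiv$, and has two axioms:

$$
(\lambda\tilde x.P)\,\tilde V\to P\{\tilde V/\tilde x\}
\qquad\quad
n!l_j\langle\tilde V\rangle.P\mid\bar n?\{l_i(\tilde x_i).Q_i\}_{i\in I}\to P\mid Q_j\{\tilde V/\tilde x_j\}.
$$

### 2.2 Session Types

**Definition 2.1 (Types).** Types are the regular, possibly infinite, trees generated by

$$
\begin{aligned}
U&::=L\mid C & L&::=\tilde U\to\diamond\ \mid\ \tilde U\multimap\diamond\\
C&::=\langle\tilde U\rangle\mid S & S&::=\mathtt{end}\ \mid\ \oplus\{l_i(\tilde U_i);S_i\}_{i\in I}\ \mid\ \&\{l_i(\tilde U_i);S_i\}_{i\in I}.
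\end{aligned}
$$

Session types $S$ and types $\tilde U\multimap\diamond$ are *linear*. The other types are *unrestricted*. The dual $\bar S$ exchanges $\oplus$ and $\&$ along continuations and leaves payloads unchanged. Shared channel types $\langle\tilde U\rangle$ are self-dual.

A channel type $C$ has a list of *alternatives* $(l_i,\tilde U_i,C_i)$, sorted by label. For a session type these are its branches. The type $\langle\tilde U\rangle$ has one alternative, with the default label, payload $\tilde U$ and continuation $\langle\tilde U\rangle$.

An environment $\Theta$ assigns types to identifiers, and $\mathsf{un}(\Theta)$ means that all these types are unrestricted. The union $\Theta_1\circ\Theta_2$ is defined when each identifier in both has the same unrestricted type in both. A judgement for a tuple splits its environment among the components. The typing rules are:

$$
\frac{\mathsf{un}(\Theta)}{\Theta\circ u{:}U\vdash u:U}\,\text{(Id)}\qquad
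\frac{\Theta,\tilde x{:}\tilde U\vdash P}{\Theta\vdash\lambda\tilde x.P:\tilde U\leadsto\diamond}\,\text{(Abs)}\qquad
\frac{\Theta\vdash V:\tilde U\to\diamond}{\Theta\vdash V:\tilde U\multimap\diamond}\,\text{(Sub)}
$$

$$
\frac{\Theta_1\vdash V:\tilde U\leadsto\diamond\quad\Theta_2\vdash\tilde W:\tilde U}{\Theta_1\circ\Theta_2\vdash V\,\tilde W}\,\text{(App)}\qquad
\frac{\Theta_1\vdash\tilde V:\tilde U_j\quad\Theta_2\circ u{:}C_j\vdash P}{\Theta_1\circ\Theta_2\circ u{:}C\vdash u!l_j\langle\tilde V\rangle.P}\,\text{(Out)}
$$

$$
\frac{(\Theta\circ u{:}C_i),\tilde x_i{:}\tilde U_i\vdash P_i\quad(\text{all }i)}{\Theta\circ u{:}C\vdash u?\{l_i(\tilde x_i).P_i\}_{i}}\,\text{(In)}\qquad
\frac{\Theta\circ n{:}C\circ\bar n{:}\bar C\vdash P}{\Theta\vdash(\nu n)P}\,\text{(Res)}
$$

$$
\frac{\mathsf{un}(\Theta)}{\Theta\vdash\mathbf 0}\,\text{(Nil)}\qquad
\frac{\Theta_1\vdash P\quad\Theta_2\vdash Q}{\Theta_1\circ\Theta_2\vdash P\mid Q}\,\text{(Par)}\qquad
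\frac{\Theta\vdash P}{\Theta,u{:}\mathtt{end}\vdash P}\,\text{(End)}
$$

Here $\leadsto$ is either arrow, and (Abs) requires $\mathsf{un}(\Theta)$ when it is $\to$. In (Out), $C$ is shared or a $\oplus$ type. In (In), it is shared or a $\&$ type. Shared names have shared channel types and endpoints have session types.

**Remark 2.2.** This presentation is more liberal than [17] in allowing arbitrary payload and argument types, recursion through every constructor, and linear variables in messages on shared names. Process recursion is omitted, as in HO, because self-application defines it. There is one restriction, common in session type systems but absent from [17]: a message may not mention the endpoint on which it is sent.

### 2.3 Contextual Equivalence

**Definition 2.3 (Interfaces).** An *interface* $E$ is an environment of names that never contains both $s$ and $\bar s$. Its *opposite* $E^\perp$ has $\bar n:\bar C$ for each $n:C$ in $E$. We write $(\nu E)$ for the restriction of all names of $E$.

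A *static context* from $E$ to $E'$ has the form $\mathbb C=(\nu\tilde n)([\,]\mid O)$, where $E_O\vdash O$. The environment $E\circ E_O$ must give dual types to dual endpoints, and must consist of the interface $E'$ and the entries for $\tilde n$ and their duals.

We use the standard properties of typing: weakening by unrestricted entries, substitution, and subject reduction. The last says that $E\vdash P$ and $P\to P'$ imply $E\vdash P'$. We write $P{\downarrow_a}$ if $P$ has a thread that outputs on the free shared name $a$, and $P{\Downarrow_a}$ if $P\to^*P'{\downarrow_a}$.

**Definition 2.4 (Barbed Equivalence).** The relation $\cong$ is the largest symmetric relation, indexed by interfaces, between processes typed under that interface, such that $P\cong Q$ at $E$ implies:

1. if $P{\downarrow_a}$, then $Q{\Downarrow_a}$;
2. if $P\to P'$, then $Q\to^*Q'$ with $P'\cong Q'$;
3. $\mathbb C[P]\cong\mathbb C[Q]$ at $E'$, for every static context $\mathbb C$ from $E$ to $E'$.

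It is an equivalence, contains $\equiv$, and is invariant under injective renaming.

## 3 Compiling Session-Typed Processes

### 3.1 Key Ideas

A suspended process can receive arguments through a shared register, provided that a token keeps different calls apart. This gives us functions. We then represent a channel by a pair of functions that send and receive on it. These two devices suffice for closed systems.

At an interface they do not suffice, because an observer could supply functions that behave like no channel. We therefore keep every value that can cross the interface inside an *adapter*. The observer receives only *handles*, which the adapter alone can open, and a finite table of operations on them. Channels of the relevant types are always created by the adapter, so they synchronize and alias as source channels do.

The adapter is a well-typed source process. Hence any target observer, together with the adapter, is a source observer, and hostile behaviour needs no separate analysis. The work lies in the converse: every source observer must be reproduced by a *driver* that holds only handles. The same construction, applied to the empty interface, then removes the session types from the adapter and from the program that it protects.

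### 3.2 The Target Fragment

Let $\mathsf T$ be the type $()\to\diamond$ of *thunks*. We write $\{P\}$ for $\lambda().P$, $\mathtt{run}\,V$ for the application of $V$ to the empty tuple, and $\bullet$ for $\{\mathbf 0\}$.

**Definition 3.1.** The fragment $\mathsf{HO}_1$ is given by

$$X,Y::=a!\langle V\rangle\ \mid\ a?(x).X\ \mid\ \mathtt{run}\,V\ \mid\ (X\mid Y)\ \mid\ (\nu a)X\ \mid\ \mathbf 0\qquad\quad V::=x\ \mid\ \{X\}.$$

Every closed term of this grammar is typable by giving all names the type $\langle\mathsf T\rangle$.

We define $\cong_1$ as in Definition 2.4, but only at interfaces in which all types are $\langle\mathsf T\rangle$, and only with contexts from $\mathsf{HO}_1$. The related processes may be arbitrary, and at these interfaces ${\cong}\subseteq{\cong_1}$. Since $\mathsf{HO}_1$ is closed under reduction and under its own contexts, the restriction of $\cong_1$ to $\mathsf{HO}_1$ is the barbed equivalence of that calculus.

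A *port* of a process is a free name of type $\langle\mathsf T\rangle$ that occurs only as a subject, and whose outputs all have continuation $\mathbf 0$.

### 3.3 Calls

*Extended terms* $M$ add to the source syntax *closures* $\mathsf{fun}(\tilde x).M$ and *calls* $V(\tilde W)$. A call counts as a thread. Extended terms are untyped, and any value may be written as a subject.

Each parameter and argument carries a *sort*. This is an unrestricted type, and it is $\mathsf T$ unless displayed. A call $(\mathsf{fun}(\tilde x).M)(\tilde W)$ with matching sorts is a redex with contractum $M\{\tilde W/\tilde x\}$. For empty tuples, $\mathsf{fun}().M$ just means $\{M\}$ and $V()$ just means $\mathtt{run}\,V$.

We reserve *registers* $g,q:\langle\mathsf T\rangle$ and $r_U:\langle U\rangle$, which do not occur in extended terms. We write $r$ for $r_{\mathsf T}$. A message on $g$ is the token.

**Definition 3.2 (Expansion).** The map $\lceil\cdot\rceil$ is homomorphic except on closures and calls with nonempty tuples:

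$$
\begin{aligned}
\lceil\mathsf{fun}(\tilde x).M\rceil&=\{\mathsf{rd}(\tilde x)\}
&\lceil V(\tilde W)\rceil&=g?(\_).(\mathtt{run}\lceil V\rceil\mid\mathsf{wr}(\tilde W))\\
\mathsf{rd}(x{:}U)&=r_U?(x).(g!\langle\bullet\rangle\mid\lceil M\rceil)
&\mathsf{wr}(W{:}U)&=r_U!\langle\lceil W\rceil\rangle\\
\mathsf{rd}(x{:}U,\tilde x)&=r_U?(x).(q!\langle\bullet\rangle\mid\mathsf{rd}(\tilde x))
&\mathsf{wr}(W{:}U,\tilde W)&=r_U!\langle\lceil W\rceil\rangle\mid q?(\_).\mathsf{wr}(\tilde W)
\end{aligned}
$$

The last line applies when there are at least two parameters or arguments.

### 3.4 Handles and Operations

Fix an interface $F$. Let $K_F$ be the least set that contains the types of $F$ and is closed under subtrees, duality, and exchanging $\to$ and $\multimap$ at the root. It is finite, since it consists of the subtrees of the types of $F$, their duals, and their variants with the other arrow.

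**Definition 3.3 (Handles).** A type is *external* if it belongs to $K_F\setminus\{\mathsf T\}$, and *internal* otherwise. It is *boxed* if it is external and linear. Put $U^\flat=\langle U\rangle$ if $U$ is boxed, and $U^\flat=U$ otherwise. Then

$$
\mathsf{hdl}_U(w)=
\begin{cases}
\mathsf{fun}(k).\,k(w:U^\flat)&U\text{ external,}\\
\mathsf{fun}(k).\,k\big(\mathsf{fun}(m).w!\langle m\rangle,\ \mathsf{fun}(\tilde k).w?(m).m(\tilde k)\big)&U\text{ an internal channel type,}\\
w&U\text{ an internal abstraction type.}
\end{cases}
$$

In the second case, $\tilde k$ has one variable for each alternative of $U$.

A thunk cannot capture a linear value. A value of boxed type is therefore stored in a *cell*, a private shared channel that carries one message, and its handle refers to the cell. Two macros convert between values and handles, at types $U_1,\dots,U_p$ that are external or $\mathsf T$.

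- **Export.** The term $\mathsf{exp}(\tilde V;k)$ is the call $k(\mathsf{hdl}_{U_1}(w_1),\dots,\mathsf{hdl}_{U_p}(w_p))$, placed inside $(\nu c_i)(c_i!\langle V_i\rangle\mid[\,])$ for each boxed position $i$. At these positions $w_i=c_i$, and elsewhere $w_i=V_i$.
- **Import.** The term $\mathsf{imp}(\tilde h;\tilde x).M$ is
$$h_1\big(\mathsf{fun}(z_1{:}U_1^\flat).\cdots h_p(\mathsf{fun}(z_p{:}U_p^\flat).\,M')\cdots\big),$$
where $M'$ is $M$ preceded by an input $z_i?(x_i)$ for each boxed position. At the other external positions, $z_i$ is $x_i$. At positions of type $\mathsf T$, the call is omitted and $h_i$ is substituted for $x_i$.

**Definition 3.4 (Operations).** There is one operation for each construct at each type where the construct is typable. For $\mathsf{sub}_L$, the type $L$ is the linear type in the conclusion of (Sub). At external types:

$$
\begin{aligned}
\mathsf{new}_C&=\mathsf{fun}(k).\,(\nu n)\,\mathsf{exp}(n,\bar n;k)\\
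\mathsf{out}_{C,j}&=\mathsf{fun}(h,\tilde h,k).\,\mathsf{imp}(h,\tilde h;z,\tilde x).\,z!l_j\langle\tilde x\rangle.\,\mathsf{exp}(z;k)\\
\mathsf{in}_C&=\mathsf{fun}(h,\tilde k).\,\mathsf{imp}(h;z).\,z?\{l_i(\tilde x_i).\,\mathsf{exp}(\tilde x_i,z;k_i)\}_i\\
\mathsf{lam}_L&=\mathsf{fun}(f,k).\,\mathsf{exp}(\lambda\tilde x.\mathsf{exp}(\tilde x;f);\,k)\\
\mathsf{app}_L&=\mathsf{fun}(h,\tilde h).\,\mathsf{imp}(h,\tilde h;z,\tilde x).\,z\,\tilde x\\
\mathsf{sub}_L&=\mathsf{fun}(h,k).\,\mathsf{imp}(h;z).\,\mathsf{exp}(z;k)
\end{aligned}
$$

After a prefix, $z$ is exported at its continuation type. In $\mathsf{sub}_L$, it is imported at the unrestricted type and exported at $L$. At internal types:

$$
\begin{aligned}
\mathsf{new}_C&=\mathsf{fun}(k).\,(\nu c)\,k(\mathsf{hdl}_C(c),\mathsf{hdl}_{\bar C}(c))
&\mathsf{lam}_L&=\mathsf{fun}(f,k).\,k(f)\\
\mathsf{out}_{C,j}&=\mathsf{fun}(h,\tilde h,k).\,h\big(\mathsf{fun}(f,f').f(\mathsf{msg}_{C,j}(h,\tilde h,k))\big)
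&\mathsf{app}_L&=\mathsf{fun}(h,\tilde h).\,h(\tilde h)\\
\mathsf{in}_C&=\mathsf{fun}(h,\tilde k).\,h\big(\mathsf{fun}(f,f').f'(\tilde k)\big)
&\mathsf{sub}_L&=\mathsf{fun}(h,k).\,k(h)
\end{aligned}
$$

The message in $\mathsf{out}_{C,j}$ is

$$
\mathsf{msg}_{C,j}(h,\tilde h,k)=
\begin{cases}
\mathsf{fun}(\tilde k').\,\mathsf{new}_{C_j}(\kappa)&C\text{ a session type,}\\
\mathsf{fun}(\tilde k').\,\kappa(h,h)&C\text{ shared,}
\end{cases}
$$

where $\kappa=\mathsf{fun}(h_1,h_2).(k(h_1)\mid k'_j(\tilde h,h_2))$ and $\tilde k'$ has one variable for each alternative.

An internal session moves to a fresh channel at each step. It therefore passes into the adapter as soon as its remaining protocol is external. None of these definitions is recursive, even when the types are.

### 3.5 The Translation and the Adapter

Let $F,\Pi\vdash R$, where $\Pi$ consists of ports of $R$. Each identifier $u$ outside $\Pi$ is assigned a variable $x_u$, which will hold its handle.

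**Definition 3.5 (Translation).** The extended term $[\![R]\!]$ is defined on the typing derivation of $R$:

$$
\begin{aligned}
[\![\mathbf 0]\!]&=\mathbf 0\\
[\![P\mid Q]\!]&=[\![P]\!]\mid[\![Q]\!]\\
[\![(\nu n)P]\!]&=\mathsf{new}_C(\mathsf{fun}(x_n,x_{\bar n}).[\![P]\!])\\
[\![u!l_j\langle\tilde V\rangle.P]\!]&=\mathsf{let}\ \tilde h=\tilde V\ \mathsf{in}\ \mathsf{out}_{C,j}(x_u,\tilde h,\mathsf{fun}(x_u).[\![P]\!])\\
[\![u?\{l_i(\tilde y_i).P_i\}_i]\!]&=\mathsf{in}_C\big(x_u,(\mathsf{fun}(x_{\tilde y_i},x_u).[\![P_i]\!])_i\big)\\
[\![V\,\tilde W]\!]&=\mathsf{let}\ h,\tilde h=V,\tilde W\ \mathsf{in}\ \mathsf{app}_L(h,\tilde h)
\end{aligned}
$$

For shared $n$, the second parameter in the clause for restriction is a dummy. Rule (End) generates no code. Prefixes on a port $a\in\Pi$ have their own clauses:

$$[\![a!\langle V\rangle]\!]=\mathsf{let}\ h=V\ \mathsf{in}\ a!\langle h\rangle\qquad\quad[\![a?(y).P]\!]=a?(x_y).[\![P]\!].$$

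Tuples are evaluated from left to right. According to the last rule in the derivation of $V$, the term $\mathsf{let}\ h=V\ \mathsf{in}\ M$ is:

- $M\{x_u/h\}$ for (Id), where $V=u$;
- $\mathsf{lam}_L(\mathsf{fun}(x_{\tilde y}).[\![P]\!],\ \mathsf{fun}(h).M)$ for (Abs), where $V=\lambda\tilde y.P$;
- $\mathsf{let}\ h'=V\ \mathsf{in}\ \mathsf{sub}_L(h',\mathsf{fun}(h).M)$ for (Sub), using the premise.

In $[\![R]\!]$, internal operations stand for their code. External operations, including those inside internal code, stand for variables from a fixed list $\tilde o$.

**Example 3.6 (Name Passing).** The process $a!\langle b\rangle.P\mid a?(y).Q$ becomes

$$\mathsf{out}(x_a,x_b,\mathsf{fun}(x_a).[\![P]\!])\mid\mathsf{in}(x_a,\mathsf{fun}(x_y,x_a).[\![Q]\!]).$$

Suppose that the type of $a$ is internal and that $x_a$ holds $\mathsf{hdl}(c)$. The two calls reduce to an output and an input on $c$. Their communication releases both continuations, with the handle of $b$ in place of $x_y$. No name is transmitted.

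**Definition 3.7 (Adapter and Driver).** Let $\tilde n$ list the names of $F$. Let $\widetilde{\mathit{op}}$ list the code of all external operations, in the order of $\tilde o$. Let $\tilde r$ list the registers $r_{U^\flat}$ for external $U$. Then

$$
\begin{aligned}
\mathcal A_F&=(\nu\tilde r)\ r?(k).\big(g!\langle\bullet\rangle\mid\lceil\mathsf{exp}(\tilde n;\ \mathsf{fun}(\tilde h).k(\widetilde{\mathit{op}},\tilde h))\rceil\big),\\
\mathsf{drv}_F(R)&=r!\big\langle\lceil\mathsf{fun}(\tilde o,x_{\tilde n}).[\![R]\!]\rceil\big\rangle.
\end{aligned}
$$

**Example 3.8 (A Hostile Client).** Let $F=\bar s:\bar S$, with $S$ from §1. A client obtains from $\mathcal A_F$ a handle for $\bar s$. If it submits two jobs through that handle, one of the operations finds the cell empty and blocks. If it asks for a result first, the handle writes to one private register while the operation reads from another, and the call blocks.

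### 3.6 Main Results

**Lemma 3.9 (Typability).** The adapter $\mathcal A_F$ is typable under $F$ and $g,q,r:\langle\mathsf T\rangle$, and these three names are ports of it. The driver $\mathsf{drv}_F(R)$ is a closed $\mathsf{HO}_1$ process whose free names are among $g,q,r$ and $\Pi$.

*Proof.* By inspection of the definitions; see Appendix A.1. ∎

**Theorem 3.10 (Factorization).** Let $F,\Pi\vdash R$, where $\Pi$ consists of ports of $R$. Then

$$R\ \cong\ (\nu g,q,r)\big(\mathcal A_F\mid\mathsf{drv}_F(R)\big).$$

In any static context, one side has an infinite reduction sequence exactly when the other does.

*Proof.* We construct a bisimulation in two stages, one for handles and one for the token. See Appendices A.2–A.5. ∎

For the empty interface, the adapter is $r?(k).(g!\langle\bullet\rangle\mid\mathtt{run}\{\mathtt{run}\,k\})$, which belongs to $\mathsf{HO}_1$. This gives a normal form.

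**Corollary 3.11.** A typed process $R$ whose free names are all ports is equivalent to the $\mathsf{HO}_1$ process $\mathcal N(R)=(\nu g,q,r)(\mathcal A_\emptyset\mid\mathsf{drv}_\emptyset(R))$.

**Definition 3.12 (Compilation).** For $E\vdash P$, put

$$\mathcal W_E[P]=(\nu E)(P\mid\mathcal A_{E^\perp})\qquad\text{and}\qquad\mathcal D(P)=\mathcal N(\mathcal W_E[P]).$$

The free names $g,q,r$ of $\mathcal W_E[P]$ are ports, and $\mathcal N$ uses a second, fresh triple of registers.

By Definition 3.5, $\mathcal D(P)$ is the compositional translation $\lceil[\![P]\!]\rceil$, with all types internal, inside an $\mathsf{HO}_1$ context that depends only on $E$.

**Theorem 3.13 (Full Abstraction).** Let $E\vdash P$ and $E\vdash Q$.

1. $\mathcal D(P)$ is an $\mathsf{HO}_1$ process with free names among $g,q,r$, and $\mathcal D(P)\cong\mathcal W_E[P]$.
2. If $P\to^*P'$, then $\mathcal D(P)\to^*X\cong\mathcal D(P')$ for some $X$. If $\mathcal D(P)\to^*X$, then $X\cong\mathcal D(P')$ for some $P'$ with $P\to^*P'$. Also, $\mathcal D(P)$ diverges exactly when $P$ does.
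3. $P\cong Q$ if and only if $\mathcal D(P)\cong_1\mathcal D(Q)$.

*Proof.* We apply Theorem 3.10 to the wrapped process and to its observers. See Appendix A.6. ∎

## 4 Consequences and Limits of the Compilation

**Observers.** Full abstraction alone can be a weak measure of expressiveness [13]. Here it comes from an explicit correspondence between observers, which does not depend on the observed process.

**Corollary 4.1.** Fix an interface $E$, and consider the equation

$$(\nu E)(P\mid R)\ \cong\ (\nu g,q,r)(\mathcal D(P)\mid X).$$

For every $R$ typed under $E^\perp$ and some ports, there is an $X\in\mathsf{HO}_1$ that satisfies it for all $E\vdash P$. Conversely, for every closed $X\in\mathsf{HO}_1$ there is such an $R$. Hence $\mathcal D$ is also fully abstract for may testing and fair testing.

*Proof.* Given $R$, take $X=\mathsf{drv}_{E^\perp}(R)$ and apply Theorems 3.10 and 3.13(1). Given $X$, whose other free names we may assume disjoint from $E$, take $R=(\nu g,q,r)(\mathcal A_{E^\perp}\mid X)$ and apply Theorem 3.13(1).

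A test reports success on a fresh port $\mathit{ok}$. May testing asks whether the system satisfies $\Downarrow_{\mathit{ok}}$, and fair testing asks whether all its reducts do. Both properties are invariant under $\cong$. ∎

**Name passing.** With the type $\mu t.\langle t\rangle$, the source contains the synchronous π-calculus without choice and matching, with replication defined by self-application. Theorem 3.13 therefore gives a fully abstract translation of name passing into pure process passing, where source equivalence is that of Definition 2.4.

**The outer layer.** A translation that is homomorphic on parallel composition cannot keep a session private once both its endpoints have owners.

**Proposition 4.2.** Let $\mathcal E$ map closed typable processes, in which dual endpoints may both be free, to $\mathsf{HO}_1$. Suppose that $\mathcal E(P\mid Q)=\mathcal E(P)\mid\mathcal E(Q)$. Suppose also that, for some name $\mathit{ok}$, the map preserves $\Downarrow_{\mathit{ok}}$ and never introduces $\mathit{ok}$ as a free name. Then there are $P,Q$, typed under one environment containing $s$ and $\bar s$, with $(\nu s)P\cong(\nu s)Q$ and $\mathcal E(P)\not\cong_1\mathcal E(Q)$.

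*Proof.* Take $P=s!\langle\{\mathit{ok}!\langle\bullet\rangle\}\rangle\mid\bar s?(x).\mathbf 0$ and $Q=s!\langle\bullet\rangle\mid\bar s?(x).\mathbf 0$. Under $(\nu s)$, both are equivalent to $\mathbf 0$.

Let $X=\mathcal E(\bar s?(x).\mathtt{run}\,x)$. Then $\mathcal E(P)\mid X$ has the parallel component $\mathcal E(s!\langle\{\mathit{ok}!\langle\bullet\rangle\}\rangle\mid\bar s?(x).\mathtt{run}\,x)$, so it satisfies $\Downarrow_{\mathit{ok}}$. But $\mathit{ok}$ is not free in $\mathcal E(Q)\mid X$. ∎

**Limits.** All calls inside $\mathcal D(P)$ share one private token. It is held for $2p$ steps in a call with $p$ arguments, and never while a source prefix waits. Still, the compilation is centralized, and we do not claim that it preserves distribution. Also, the adapter is finite only because the types in the interface are regular.

## 5 Related Work

The closest work is the line on minimal session types [5, 3, 4]. Its targets have linear names and infinitely many types, and its results are typability and a bisimilarity between a process and its decomposition. Our target has no session names at all, and our guarantee holds against all target observers. In exchange, we give up the direct correspondence between the actions of a session and the names that implement them.

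Kobayashi [16], Dardha et al. [10] and Demangeon and Honda [11] encode sessions with linear channels, and [11] proves full abstraction. Our use of a fresh channel for each step of an internal session is their continuation-passing idea. Kouzapas et al. [17] give fully abstract encodings between HOπ and its session-typed fragments. These translations move the protocol into the types of the target. Balzer et al. [7] go in the opposite direction to ours, and embed untyped communication in a session type.

Representing a name by a process that performs its actions goes back to Thomsen [23], whose encoding uses relabelling. Xu et al. [26] encode the π-calculus using abstraction over names. Biernacka et al. [8] encode λ-calculi fully abstractly in process passing. Lanese et al. [18] show that process passing cannot encode polyadicity or abstraction passing, under a notion of encoding that is compositional and tracks visible actions. There is no conflict with our result, since $\mathcal D$ has an outer layer and changes the interface. We know of no earlier fully abstract translation of name passing, or of session types, into pure process passing.

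Protecting a translation by an outer layer is the firewall method of Fournet and Gonthier [12]. Baldamus et al. [6] use a central, firewalled manager to encode data terms in the π-calculus, fully abstractly for may testing. Bugliesi and Giunti [9] use a trusted proxy to implement typed channels. Both are close in spirit to our adapter, but their targets pass names. Corollary 4.1 is an instance of the back-translation criteria surveyed by Abate et al. [2].

Several ingredients have sequential ancestors. Handles are Morris's seals [20], and cells play the role of the one-use guards of Tov and Pucella [24]. Passing arguments through a store of thunks is related to the result of Murawski and Tzevelekos [21] that one reference of type $\mathtt{unit}\to\mathtt{unit}$, with an integer cell, suffices for general references. Reducing all interfaces to one is the idea of a universal type [19, 22]. Finally, the abstractions built by $\mathsf{lam}_L$ are a form of trigger, as in Jeffrey and Rathke [15].

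## 6 Concluding Remarks

We have shown that the search for minimal session types can be carried to a single channel type. Sequencing, choice, recursion, linearity, name passing and synchronous output can all be compiled away without changing which processes are equivalent. For languages with simple channel types, this means that the abstraction provided by a session type can be enforced by generated code, with no assumption about clients.

Two questions remain. One is how far the token can be distributed while keeping full abstraction. The other is whether the factorization extends to interfaces that are multiparty, polymorphic or non-regular, such as the nested session types studied in [25].

## A Appendix to §3

### A.1 Proof of Lemma 3.9

Definition 3.2 gives two derived typing rules. An expanded closure has type $\mathsf T$ if its body is typable with the parameters at their sorts and has no linear free identifier. An expanded call is typable if the callee has type $\mathsf T$ and the arguments have their sorts.

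Hence, for external $U$, the handle $\mathsf{hdl}_U(w)$ has type $\mathsf T$ when $w:U^\flat$. An export is typable in an environment that types its values, because each linear value is sent once on its cell. An import $\mathsf{imp}(\tilde h;\tilde x).M$ is typable in an unrestricted environment if all linear free identifiers of $M$ are among $\tilde x$, because the cells are read inside the innermost closure.

Every import in Definition 3.4 satisfies this condition, and every linear identifier there is used once along each branch. So each external operation has type $\mathsf T$. The adapter uses each endpoint of $F$ once, in its export. The names $g,q,r$ occur only as subjects of inputs and of outputs without continuation.

In the driver, external operations are variables, so only the sort $\mathsf T$ occurs. Its subjects are $g,q,r$, the ports, and the names bound in internal $\mathsf{new}$ operations. None of these is used as a value or in an output with a continuation. All its abstractions are thunks. ∎

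### A.2 Relating Extended Terms to Source Processes

Fix $F$. The observers of $R$ may use types that are internal for $R$, and we must keep the two uses apart. We therefore add a *marked* copy of every type constructor except the two nullary arrows. The typing rules apply to the copies unchanged, and duality and (Sub) preserve marks.

The *marking* of a type marks each node whose subtree is internal and is not a nullary abstraction type. A type is called marked if its root is. We work with types that either have no marks or are markings. The components of a marking are markings. Handles and operations at a marking are those of the underlying type.

Replace every type in the derivation of $R$ by its marking, but leave the ports unmarked. The result is a derivation, by the closure properties of $K_F$ and because ports occur only as subjects. The types of $F$ receive no marks.

For an endpoint $s$ of marked type, let $\hat s$ be a fresh shared name, the same for $s$ and $\bar s$. For all other identifiers, let $\hat u=u$.

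We define judgements $\Theta\vdash M\rhd P$ and $\Theta\vdash v\rhd V:U$, with extended terms on the left and source terms on the right. Some identifiers of boxed type in $\Theta$ are declared to be *cells*. On the right, a cell is a linear variable. On the left, it is the channel that stores the value of that variable. We use two abbreviations.

- $h\blacktriangleright V:U$ means that $h=\mathsf{hdl}_U(w)$, where either $U$ is not boxed and $w\rhd V:U$, or $U$ is boxed and $w=V$ is a cell of type $U$.
- $k\blacktriangleright(\tilde x{:}\tilde U)P$ means that $k=\mathsf{fun}(\tilde y).M$ and $M\{\mathsf{hdl}_{\tilde U}(\tilde x)/\tilde y\}\rhd P$. The latter is derived in the environment extended by the fresh variables $\tilde x$, of which those of boxed type are cells.

Environments, usually omitted, are split and constrained as in the typing rule for the right-hand side. The first group of rules copies the typing rules.

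- (Id) gives $\hat u\rhd u$ when $u$ is not a cell.
- (Sub) and (End) leave the left-hand side unchanged.
- (Nil) and (Par) are homomorphic, and (Res) gives $(\nu\hat n)M\rhd(\nu n)P$ from $M\rhd P$.
- (Abs), (App), (Out) and (In) are homomorphic when the abstraction or channel type is unmarked. The subject and the bound variables are not cells.

The second group applies when that type is marked.

- (Abs•) If $k\blacktriangleright(\tilde x)P$, then $k\rhd\lambda\tilde x.P$.
- (App•) If $v\rhd V$ and $\tilde h\blacktriangleright\tilde W$, then $v(\tilde h)\rhd V\,\tilde W$.
- (Out•) If $\tilde h\blacktriangleright\tilde V$ and $k\blacktriangleright(y{:}C_j)P$, then
$$\hat u!\langle\mathsf{msg}_{C,j}(\mathsf{hdl}_C(\hat u),\tilde h,k)\rangle\ \rhd\ u!l_j\langle\tilde V\rangle.P\{u/y\}.$$
- (In•) If $k_i\blacktriangleright(\tilde x_i,y{:}C_i)P_i$ for all $i$, then
$$\hat u?(m).m(\tilde k)\ \rhd\ u?\{l_i(\tilde x_i).P_i\{u/y\}\}_i.$$

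The last group accounts for administrative work. Here $c$ is a cell and $x$ is not.

- (Step) If $M$ is an application or call redex with contractum $M'$, and $M'\rhd P$, then $M\rhd P$.
- (Put) If $\Theta_1\vdash v\rhd V:U$ and $\Theta_2,c{:}U\vdash M\rhd P$, then $\Theta_1\circ\Theta_2\vdash(\nu c)(c!\langle v\rangle\mid M)\rhd P\{V/c\}$.
- (Get) If $\Theta,x{:}U\vdash M\rhd P$, then $\Theta,c{:}U\vdash c?(x).M\rhd P\{c/x\}$.

The right-hand side of a derivable judgement is typable under its environment. Every process $O$ typed without marks satisfies $O\rhd O$.

We call (App), (Out), (In) and their marked versions *thread rules*. The *weight* of a derivation is the number of instances of (Step) and (Get) that can be reached from its root without passing through a thread rule or a judgement for a value.

### A.3 Auxiliary Results

**Lemma A.1 (Substitution).** The following transformations preserve derivability and weight.

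1. Replace a variable $x:U$ that is not a cell by $w$ on the left and $W$ on the right, where $w\rhd W:U$, and compose the environments.
2. Replace a cell variable, on both sides, by a cell of the same type that is not in the environment.
3. Replace a variable outside the environment by any value, on the left.

*Proof.* By induction on the derivation, starting with part 3. Contraction, $\mathsf{hdl}$ and $\mathsf{msg}$ commute with substitution.

In part 1, if $U$ is unrestricted, then so is the environment of $w\rhd W$, and that derivation can be copied into every premise. If $U$ is linear, each splitting gives $x$ to one premise, and part 3 handles the others. If $U$ is a channel type, then $W$ is an identifier that is not a cell, and $w=\hat W$. So $W$ can replace $x$ as a subject and in (End). Part 2 follows the linear case. New rule instances appear only in judgements for values, so the weight is unchanged. ∎

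**Lemma A.2 (Calls).** If $k\blacktriangleright(\tilde x)P$ and $\tilde h\blacktriangleright\tilde V$, then both $k(\tilde h)$ and its contractum are related by $\rhd$ to $P\{\tilde V/\tilde x\}$.

*Proof.* Write $k=\mathsf{fun}(\tilde y).M$ and $h_i=\mathsf{hdl}(w_i)$. The contractum is $M\{\mathsf{hdl}(\tilde x)/\tilde y\}\{\tilde w/\tilde x\}$. Apply Lemma A.1, using part 2 at boxed positions and part 1 elsewhere. Rule (Step) gives the claim for the call. ∎

**Lemma A.3 (Operations).** At markings, and with each operation standing for its code:

1. If $\tilde v\rhd\tilde V$ and $k\blacktriangleright(\tilde x)P$, then $\mathsf{exp}(\tilde v;k)\rhd P\{\tilde V/\tilde x\}$.
2. If $\tilde h\blacktriangleright\tilde V$ and $M\rhd P$, where $\tilde x$ are not cells, then $\mathsf{imp}(\tilde h;\tilde x).M\rhd P\{\tilde V/\tilde x\}$.
3. If $k\blacktriangleright(y{:}C,y'{:}\bar C)P$, then $\mathsf{new}_C(k)\rhd(\nu n)P\{n/y,\bar n/y'\}$.
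4. If $h\blacktriangleright u:C$, $\tilde h\blacktriangleright\tilde V$ and $k\blacktriangleright(y{:}C_j)P$, then $\mathsf{out}_{C,j}(h,\tilde h,k)\rhd u!l_j\langle\tilde V\rangle.P\{u/y\}$.
5. If $h\blacktriangleright u:C$ and $k_i\blacktriangleright(\tilde x_i,y{:}C_i)P_i$ for all $i$, then $\mathsf{in}_C(h,\tilde k)\rhd u?\{l_i(\tilde x_i).P_i\{u/y\}\}_i$.
6. If $f\blacktriangleright(\tilde x)P$ and $k\blacktriangleright(y{:}L)Q$, where $\lambda\tilde x.P:L$, then $\mathsf{lam}_L(f,k)\rhd Q\{\lambda\tilde x.P/y\}$.
7. If $h\blacktriangleright V:L$ and $\tilde h\blacktriangleright\tilde W$, then $\mathsf{app}_L(h,\tilde h)\rhd V\,\tilde W$.
8. If $L=\tilde U\multimap\diamond$, $h\blacktriangleright V:\tilde U\to\diamond$ and $k\blacktriangleright(y{:}L)Q$, then $\mathsf{sub}_L(h,k)\rhd Q\{V/y\}$.

*Proof.* For (1), apply Lemma A.2 with a fresh cell in place of each $V_i$ of boxed type. Then apply (Put) once for each such cell.

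For (2), each external handle has the form $\mathsf{fun}(k).k(w_i:U_i^\flat)$, so two contractions replace $z_i$ by $w_i$. After these instances of (Step), it remains to treat $M$, with $w_i$ for $x_i$ at unboxed positions, preceded by inputs $w_i?(x_i)$ at boxed positions. Apply Lemma A.1(1) to the former and (Get) to the latter.

In the other parts, (Step) lets us first contract the call to the operation. Suppose that the type is external, and hence unmarked.

- Part (3) follows from (1) and (Res).
- For (4), take fresh $z,\tilde x$ that are not cells. By (1), $\mathsf{exp}(z;k)\rhd P\{z/y\}$ with $z:C_j$. By (Out), $z!l_j\langle\tilde x\rangle.\mathsf{exp}(z;k)\rhd z!l_j\langle\tilde x\rangle.P\{z/y\}$. Conclude by (2).
- Part (5) is the same, using (1) in each branch, then (In) and (2).
- For (6), part (1) gives $\mathsf{exp}(\tilde x;f)\rhd P$. Apply (Abs), and then (1) again.
- Part (7) follows from (App) and (2).
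- Part (8) follows from (Sub), (1) and (2).

Now suppose that the type is internal.

- For (3), choose $\hat n=c$, and apply Lemma A.2 and (Res).
- In (4) and (5), $h=\mathsf{hdl}_C(\hat u)$. Three further contractions give the left-hand side of (Out•) or (In•).
- For (6), we have $f\rhd\lambda\tilde x.P$ by (Abs•), or by (Abs) if $\tilde x$ is empty. Since $\mathsf{hdl}_L$ is the identity, Lemma A.2 applies.
- Part (7) is (App•), or (App) if there are no arguments.
- For (8), the unrestricted type is internal too. Apply (Sub) and Lemma A.2. ∎

**Lemma A.4 (Translation).** Let $\Theta\vdash P$ be a subderivation of the marked derivation of $R$, with its free names other than ports replaced by variables. Declare its boxed variables to be cells. Let $\eta$ replace each $x_y$ by $\mathsf{hdl}(y)$ and replace $\tilde o$ by $\widetilde{\mathit{op}}$. Then $\Theta\vdash[\![P]\!]\eta\rhd P$.

*Proof.* By induction, together with the following claim for subderivations $V:U$. If $(\mathsf{fun}(h).M)\eta\blacktriangleright(y{:}U)Q$, then

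$$(\mathsf{let}\ h=V\ \mathsf{in}\ M)\eta\rhd Q\{V/y\}.$$

Note that $x_u\eta\blacktriangleright u$. Note also that the induction hypothesis for a body $P'$ says precisely that $(\mathsf{fun}(x_{\tilde y}).[\![P']\!])\eta\blacktriangleright(\tilde y)P'$.

The claim for (Id) is Lemma A.2. For (Abs) it is Lemma A.3(6). For (Sub) it is Lemma A.3(8), followed by the claim for the premise.

For processes, (Nil), (Par) and (End) are immediate. Restriction and input follow from Lemma A.3(3) and (5). For output and application, first replace the values by fresh variables and apply Lemma A.3(4) or (7). Then restore the values from right to left, using the claim. Prefixes on ports use the homomorphic (Out) and (In) instead, since $\mathsf{hdl}_{\mathsf T}$ is the identity. ∎

### A.4 Configurations

A *configuration* with unmarked interface $E$ consists of:

- a list $\tilde n$ of typed names, in which dual endpoints have dual types;
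- a *store* of cells $c_1,\dots,c_p$, each with a judgement $v_j\rhd V_j$ at the type of $c_j$, whose environment contains only earlier cells;
- finitely many judgements $M_i\rhd P_i$;
- a list $\tilde d$ of further, *dead* names.

The environments of all these judgements must compose. Their composition must consist of $E$, $\tilde n$ and $\tilde c$, except that unrestricted entries and entries of type $\mathtt{end}$ may be missing. Let $\sigma$ substitute first $V_p$ for $c_p$, then $V_{p-1}$ for $c_{p-1}$, and so on. The two *sides* of the configuration are

$$(\nu\hat{\tilde n},\tilde c,\tilde d)\Big(\prod_jc_j!\langle v_j\rangle\ \Big|\ \prod_iM_i\Big)\qquad\text{and}\qquad(\nu\tilde n)\Big(\prod_iP_i\Big)\sigma.$$

We write $M\mathrel{\mathcal R}P$ if $M$ and $P$ are structurally congruent to the two sides of a configuration. Its weight is the sum of the weights of the judgements $M_i\rhd P_i$.

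The relation $\mathcal R$ is closed under static contexts $(\nu\tilde m)([\,]\mid O)$. We add the judgement $O\rhd O$, and add $\tilde m$ to the restricted names.

**Lemma A.5 (Simulation).** Let $M\mathrel{\mathcal R}P$.

1. Every thread of $M$ that is an application or a call is a redex.
2. If $M\to M'$, then either $M'\mathrel{\mathcal R}P$ with smaller weight, or $P\to P'$ and $M'\mathrel{\mathcal R}P'$.
3. If $P\to P'$, then $M\to^+M'$ with $M'\mathrel{\mathcal R}P'$.
4. If $M{\downarrow_a}$, then $P{\downarrow_a}$. If $P{\downarrow_a}$, then $M{\Downarrow_a}$.

*Proof.* We can remove a final (Nil), (Par), (Res), (End) or (Put) from any judgement $M_i\rhd P_i$. Respectively, we drop the judgement, split it, extend $\tilde n$, forget the entry, or append a cell to the store. This changes neither the weight nor, up to $\equiv$, the two sides. So assume that every judgement ends in (Step), (Get) or a thread rule. Each $M_i$ is then a single thread.

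The environments contain only names and cells. Hence the operator in a final (App) or (App•) is derived by (Abs) or (Abs•), possibly followed by (Sub). This proves (1), since (Step) also concerns only redexes.

For (2), we list the reductions of the left side.

*A (Step) thread contracts.* Replace its judgement by the premise. The right side is unchanged and the weight decreases.

*A communication on a cell $c_j$.* The only output on $c_j$ is the one in the store, because the subject in a thread rule is never a cell. The only possible input comes from a judgement $c_j?(x).M'\rhd P'\{c_j/x\}$ ending in (Get).

Lemma A.1(1) gives $M'\{v_j/x\}\rhd P'\{V_j/x\}$. By linearity, $c_j$ is in the environment of no other judgement. So we can remove it from the store and declare it dead. The right side is unchanged and the weight decreases.

*An (App) or (App•) thread contracts.* The corresponding source application contracts. The results are related by Lemma A.1 or Lemma A.2.

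*A communication on names of unmarked type.* The two judgements end in (Out) and (In), with the same subjects and label as their source threads. These threads communicate too. The payload types agree by duality, so Lemma A.1 relates the results. If the names are endpoints, they belong to $\tilde n$, and we advance their types.

*A communication on $\hat n$, where $n:C$ is marked.* The judgements end in (Out•) and (In•). If the sender's subject is $n$, then the receiver's is $\bar n$, because an endpoint belongs to only one judgement. So the source threads communicate, say by alternative $j$. Write the premises as

$$\tilde h\blacktriangleright\tilde V,\qquad k\blacktriangleright(y{:}C_j)P_0,\qquad k'_i\blacktriangleright(\tilde x_i,y'{:}\bar C_i)Q_i.$$

The left side produces the call $\mathsf{msg}_{C,j}(\mathsf{hdl}_C(\hat n),\tilde h,k)(\tilde k')$. For the closure $\kappa$ of Definition 3.4, Lemma A.2 and (Par) give

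$$\kappa\blacktriangleright(y{:}C_j,y'{:}\bar C_j)\,Q',\qquad\text{where }Q'=P_0\mid Q_j\{\tilde V/\tilde x_j\}.$$

If $C$ is shared, (Step) and Lemma A.2 relate the call to $Q'\{n/y,n/y'\}$, as required.

If $C$ is a session type, (Step) and Lemma A.3(3) relate the call to $(\nu n)Q'\{n/y,\bar n/y'\}$. By linearity, no other judgement has $n$ or $\bar n$ in its environment. We remove them from $\tilde n$ and declare the old $\hat n$ dead. The new right side is congruent to the source reduct.

There are no other reductions, since dead names are not subjects of threads. This proves (2).

For (3), note that a judgement ending in (Step) or (Get) can always move, because every cell in its environment is in the store. Each such move decreases the weight. After finitely many moves, all judgements end in thread rules.

The threads of the right side are now exactly the $P_i\sigma$. The substitution $\sigma$ changes neither their subjects nor the outermost form of their operators. Every source redex therefore falls under one of the last three cases above, and the left side matches it.

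For (4), a free shared name has an unmarked type. An output thread on it on the left thus comes from (Out), and has a counterpart on the right. The converse holds after the moves used for (3). ∎

### A.5 Proof of Theorem 3.10

Consider a call redex with $p\ge1$ arguments and contractum $M_1$. After taking the token, its expansion passes through $2p$ *pending states*. These perform one $\mathtt{run}$, then $p$ transfers of arguments alternating with $p-1$ acknowledgements on $q$. Each pending state has exactly one reduction, and its threads have no subjects other than $q$ and the $r_U$. The last one reduces to $g!\langle\bullet\rangle\mid\lceil M_1\rceil$.

Write $X\mathrel{\mathcal L}M$ if

$$X\equiv(\nu g,q,r,\tilde r)(\nu\tilde m)(\lceil M_0\rceil\mid B)\qquad\text{and}\qquad M\equiv(\nu\tilde m)(M_0\mid M_1),$$

where either $B=g!\langle\bullet\rangle$ and $M_1=\mathbf 0$, or $B$ is a pending state of a call with contractum $M_1$.

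Suppose that $X\mathrel{\mathcal L}M\mathrel{\mathcal R}P$. The threads of $\lceil M_0\rceil$ are the expansions of those of $M_0$. Calls become inputs on $g$, and no other thread has a register as its subject. Expansion commutes with substitution. By Lemma A.5(1), every application and call among the threads of $M_0$ is a redex. We obtain three facts.

**(a)** A step $X\to X'$ is of one of three kinds. It may advance a pending state, and then $X'\mathrel{\mathcal L}M$. It may copy an application or communication of $M_0$. Or it may give the token to a call of $M_0$, which we match by contracting that call. In the last two cases, $M\to M'$ and $X'\mathrel{\mathcal L}M'$.

**(b)** If $M\to M'$, then $X\to^+X'$ with $X'\mathrel{\mathcal L}M'$. We first finish any pending call, which leaves $\lceil M\rceil$ beside the token. We then copy the step, or start the call that it contracts.

**(c)** If $X{\downarrow_a}$, then $M{\downarrow_a}$. If $M{\downarrow_a}$, then $X{\Downarrow_a}$, after finishing any pending call.

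Relate $X$ to $P$ at $E$ when both are typed under $E$ and $X\mathrel{\mathcal L}M\mathrel{\mathcal R}P$ for some $M$. By (a)–(c), Lemma A.5 and subject reduction, this relation matches barbs and reductions in both directions. It is closed under static contexts, because $\mathcal R$ is, and because $\lceil O\rceil=O$ for a source process $O$. Hence it is contained in $\cong$.

Related processes also diverge together. Each source step is matched by at least one step of $X$. Conversely, only finitely many consecutive steps of $X$ can advance a pending state, and only finitely many consecutive steps of $M$ can decrease the weight.

It remains to relate the two sides of the theorem. Put $k_R=\mathsf{fun}(\tilde o,x_{\tilde n}).[\![R]\!]$. Up to the restriction of $\tilde r$, the process $\mathcal A_F\mid\mathsf{drv}_F(R)$ is the last pending state of a one-argument call with contractum

$$M_1=\mathsf{exp}\big(\tilde n;\ \mathsf{fun}(\tilde h).k_R(\widetilde{\mathit{op}},\tilde h)\big).$$

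Let $R'$ be $R$ with fresh variables $\tilde y$ in place of $\tilde n$. The call $k_R(\widetilde{\mathit{op}},\mathsf{hdl}(\tilde y))$ contracts to $[\![R']\!]\eta$. By Lemma A.4 and (Step),

$$\mathsf{fun}(\tilde h).k_R(\widetilde{\mathit{op}},\tilde h)\blacktriangleright(\tilde y)R'.$$

Lemma A.3(1) now gives $M_1\rhd R$. Therefore

$$(\nu g,q,r)(\mathcal A_F\mid\mathsf{drv}_F(R))\mathrel{\mathcal L}M_1\mathrel{\mathcal R}R,$$

and the process on the left is typed by Lemma 3.9. ∎

### A.6 Proof of Theorem 3.13

Part 1 follows from Lemma 3.9 and Corollary 3.11.

For part 2, the adapter is guarded by an input on $r$, which does not occur in $P$. So, up to $\equiv$, the reducts of $\mathcal W_E[P]$ are exactly the processes $\mathcal W_E[P']$ with $P\to P'$. The claims follow from part 1 and the statement on divergence in Theorem 3.10.

For part 3, part 1 and ${\cong}\subseteq{\cong_1}$ reduce the claim to

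$$P\cong Q\iff\mathcal W_E[P]\cong_1\mathcal W_E[Q].$$

The implication from left to right holds because $\mathcal W_E$ is a static context.

For the converse, write $P\approx Q$ at $E$ when $\mathcal W_E[P]\cong_1\mathcal W_E[Q]$. This relation is symmetric. Let $R$ be typed under $E^\perp$ and some ports, and choose the registers fresh. Theorem 3.10 gives

$$(\nu E)(P\mid R)\ \cong\ (\nu g,q,r)\big(\mathcal W_E[P]\mid\mathsf{drv}_{E^\perp}(R)\big),$$

and likewise for $Q$. The driver belongs to $\mathsf{HO}_1$, so

$$P\approx Q\quad\text{implies}\quad(\nu E)(P\mid R)\cong_1(\nu E)(Q\mid R).\tag{$*$}$$

We check that $\approx$ satisfies the three clauses of Definition 2.4. Let $P\approx Q$ at $E$.

*Barbs.* For a shared name $a$ of $E$ and a fresh port $\mathit{ok}$, take

$$R=a?(\tilde x).\big(\mathit{ok}!\langle\bullet\rangle\mid(\nu c)\,c!\langle\tilde x\rangle\big)\ \mid\ (\nu c')\,c'!\langle\tilde s\rangle,$$

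where $\tilde s$ lists the endpoints of $E^\perp$. The outputs on $c$ and $c'$ never fire, and serve only to make $R$ typable. Then $(\nu E)(P\mid R){\Downarrow_{\mathit{ok}}}$ exactly when $P{\Downarrow_a}$, and likewise for $Q$. Apply $(*)$.

*Reductions.* If $P\to P'$, then $\mathcal W_E[P]\to\mathcal W_E[P']$. Hence $\mathcal W_E[Q]\to^*Y$ with $\mathcal W_E[P']\cong_1Y$. As in part 2, $Y\equiv\mathcal W_E[Q']$ for some $Q'$ with $Q\to^*Q'$. So $P'\approx Q'$.

*Contexts.* Let $\mathbb C=(\nu\tilde n)([\,]\mid O)$ be a static context from $E$ to $E'$. Let $\tilde m$ list those names of $\tilde n$ and $E'$ such that neither they nor their duals occur in $E$. Put

$$R=(\nu\tilde m)(O\mid\mathcal A_{E'^\perp}).$$

For each endpoint of $E$, its dual belongs either to $O$ or to this adapter. So $R$ is typed under $E^\perp$ and the three ports of the adapter. Moreover,

$$\mathcal W_{E'}[\mathbb C[P]]\equiv(\nu E)(P\mid R),$$

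and likewise for $Q$. By $(*)$, $\mathbb C[P]\approx\mathbb C[Q]$ at $E'$.

Thus ${\approx}\subseteq{\cong}$, which proves part 3. ∎
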